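\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ri}[1]{^{\langle #1\rangle}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Wn}{\mathbf{W}(n;\underline{1})}

\begin{document}

\title[Quantizations of Witt type algebras via weight vectors]
{Quantizations of generalized-Witt and\\ Jacobson-Witt algebras via weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hu and Wang constructed $2^n-1$ families of noncommutative and
noncocommutative deformations, of dimension $p^{1+np^n}$, of the
restricted enveloping algebra of the Jacobson-Witt algebra $\Wn$. We
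give a short proof of their theorem, including the explicit coproduct
and antipode. On a weight vector the Jordanian twist acts as an
ordinary power of a unipotent element, and both formulas then follow
from one binomial expansion. The proof takes place in the restricted
enveloping algebra itself and treats all the families at once. It also
gives their quantization of the generalized-Witt algebra in
characteristic $0$ and the integral forms.
\end{abstract}

\maketitle

\section{Introduction and Notation}

Lie bialgebra structures on the Witt algebra were studied by Taft
\cite{T}, Michaelis \cite{M} and Ng--Taft \cite{NT}, and on the
generalized-Witt algebras by Song--Su \cite{SS}. The basic examples
have $r$-matrix $h\otimes e-e\otimes h$ with $[h,e]=e$. They are
quantized by the Jordanian twist \cite{CGG,O,GZ}. Grunspan \cite{Gr}
computed the resulting coproduct and antipode for the Witt algebra and
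considered their reduction modulo $p$. Hu and Wang \cite{HW} extended
his formulas to $n$ variables. Their main theorem
\cite[Theorem 3.7]{HW} gives $2^n-1$ explicit quantizations of the
restricted enveloping algebra $\mathbf u(\Wn)$.

The proof in \cite{HW} starts in characteristic $0$, with commutation
rules for several families of shifted power series. It then passes to
an integral form, reduces modulo $p$, and computes the coproduct and
antipode of $p$-th powers in order to descend to $\mathbf u(\Wn)$. These
computations are done for one twist and again for a product of two.
The same scheme is used for other Cartan types in \cite{HW2,THW}.

Two known ideas shorten the existence part of this argument. Gelaki
\cite[Example 6.14]{Ge} observed that a truncated Jordanian twist
exists in characteristic $p$, and applied it to the Witt algebra of
rank one. Kulish, Lyakhovsky and Mudrov \cite[\S2]{KLM} deduce the
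cocycle identity in characteristic $0$ from the fact that the logarithm
occurring in the twist becomes primitive after twisting. We use both
ideas. They leave the explicit coproduct and antipode of the basis
elements to be computed, and this accounts for much of the work in
\cite{HW}.

Here we evaluate everything on weight vectors, as is customary for
twists supported on a Cartan subalgebra \cite{Re}. If $hv=av$, the twist
sends $v\otimes v'$ to $v\otimes(1-et)^av'$. So one only has to move an
element past a power of $1\pm et$, and the binomial theorem does this
(Lemma \ref{binom}). The coproduct, the cocycle identity and the
antipode then take a few lines each (Theorem \ref{general}). Giving each
pair $(h,e)$ its own parameter, which may be zero, covers all $2^n-1$
families together. The modular proof needs no lift to characteristic
$0$, no Hopf ideals and no summation identities for factorials.

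The results of Section 3 are those of \cite{HW}, and the shape of the
formulas goes back to \cite{Gr}. Our contribution is their derivation.
We quote only the Poincar\'e--Birkhoff--Witt (PBW) theorem and the
textbook Lemma \ref{twist}. A reader interested only in the modular
theorem may skip \S\S3.1--3.2 and every clause about $p=0$.

\subsection{The Lie algebras of Witt type}
Let $\mathbb F$ be a field of characteristic $0$. Put
$D_i=\partial/\partial x_i$ and $T=\bigoplus_{i=1}^n\mathbb Z\,x_iD_i$.
For $\partial=\sum a_ix_iD_i$, write $\partial(\alpha)=\sum a_i\alpha_i$.
The generalized-Witt algebra
$\bW=\operatorname{Der}\mathbb F[x_1^{\pm1},\dots,x_n^{\pm1}]$ is spanned
by the $x^\alpha\partial$ with $\alpha\in\mathbb Z^n$, $\partial\in T$,
and
\begin{equation}\label{bracket}
[x^\alpha\partial,x^\beta\partial']
=x^{\alpha+\beta}\bigl(\partial(\beta)\partial'-\partial'(\alpha)\partial\bigr).
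\end{equation}
The $x^\alpha D_i$ with $\alpha\in\mathbb Z_+^n$ form a basis of the Lie
ring $\bW^+_{\mathbb Z}=\operatorname{Der}\mathbb Z[x_1,\dots,x_n]$.

Over a field $\cK$ of characteristic $p>0$, the Jacobson-Witt algebra is
\[
\Wn=\operatorname{Der}\bigl(\cK[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)\bigr),
\qquad D^{[p]}=D^p.
\]
Put $\tau=(p-1,\dots,p-1)$. Let $x^{(\alpha)}=x^\alpha/\alpha!$ for
$0\le\alpha\le\tau$, and $x^{(\alpha)}=0$ otherwise. The $np^n$ nonzero
elements $x^{(\alpha)}D_i$ form a basis, so
$\dim\mathbf u(\Wn)=p^{np^n}$. We write $\epsilon_i$ for the $i$-th unit
vector.

\subsection{Drinfel'd twists}
Let $(A,m,\Delta_0,\varepsilon,S_0)$ be a Hopf algebra over a commutative
ring. An invertible $\cF\in A\otimes A$ is a \emph{Drinfel'd twist} if
$(\varepsilon\otimes\Id)(\cF)=(\Id\otimes\varepsilon)(\cF)=1$ and
\begin{equation}\label{cocycle}
(\cF\otimes1)(\Delta_0\otimes\Id)(\cF)=(1\otimes\cF)(\Id\otimes\Delta_0)(\cF).
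\end{equation}

\begin{lemm}[Drinfel'd; see {\cite[\S4.2]{CP}}]\label{twist}
If $\cF$ is a Drinfel'd twist, then $u=m(S_0\otimes\Id)(\cF^{-1})$ is
invertible, and $A$ is a Hopf algebra with the same product and counit
and with
\[
\Delta(y)=\cF\Delta_0(y)\cF^{-1},\qquad S(y)=u^{-1}S_0(y)\,u.
\]
\end{lemm}

\subsection{A binomial lemma}
Let $\cK$ be a field of characteristic $p\ge0$, with prime field
$\Lambda$. Call an element $g$ of a $\cK$-algebra \emph{unipotent} if
$g^p=1$ (when $p>0$), or if $g-1$ is nilpotent (when $p=0$). Then $g^a$
is defined for $a\in\Lambda$: as an integer power when $p>0$, and by the
binomial series when $p=0$. Products of commuting unipotent elements are
unipotent and obey the laws of exponents. Algebra homomorphisms and
anti-homomorphisms preserve these powers.

We use multi-indices $\ell\in\mathbb Z_+^s$, with $|\ell|=\sum\ell_k$ and
$\ell!=\prod\ell_k!$. \emph{When $p>0$, all sums over $\ell$ are
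restricted to $\ell_1,\dots,\ell_s<p$.} For a tuple $c=(c_1,\dots,c_s)$
of commuting elements, let $c\pm1=(c_k\pm1)_k$ and
\[
c^\ell=\prod_kc_k^{\ell_k},\qquad
c\ri{\ell}=\prod_kc_k(c_k+1)\cdots(c_k+\ell_k-1),\qquad
d_c^{(\ell)}=\prod_k\frac{(\ad c_k)^{\ell_k}}{\ell_k!}.
\]
If the $1-c_k$ are unipotent and $a\in\Lambda^s$, the binomial theorem
reads
\begin{equation}\label{newton}
(1-c)^{-a}:=\prod_k(1-c_k)^{-a_k}=\sum_\ell\frac{a\ri{\ell}}{\ell!}\,c^\ell .
\end{equation}
(For $p>0$, represent each $-a_k$ by an integer between $0$ and $p-1$.)

\begin{lemm}\label{binom}
Let $c_1,\dots,c_s$ be commuting elements of a $\cK$-algebra $A$, with
all $1+c_k$ unipotent. For $y\in A$ and $a\in\Lambda^s$,
\[
y\,(1+c)^{-a}=\sum_\ell a\ri{\ell}\,(1+c)^{-a-\ell}\,d_c^{(\ell)}(y).
\]
\end{lemm}

\begin{proof}
Let $P_k$ and $Q_k$ be left and right multiplication by $1+c_k$. These
operators are unipotent and all commute. Since $\ad c_k=P_k-Q_k$, we have
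$Q_k=P_k(1-P_k^{-1}\ad c_k)$. Hence \eqref{newton} gives
$Q^{-a}=\sum_\ell a\ri{\ell}P^{-a-\ell}d_c^{(\ell)}$. Apply this to $y$.
\end{proof}

\section{Quantization by commuting Jordanian pairs}

Let $L$ be a Lie algebra over $\cK$, restricted if $p>0$. Fix nonzero
elements $h_1,\dots,h_s,e_1,\dots,e_s$ of $L$ such that
\begin{equation}\label{pairs}
\begin{gathered}
{}[h_j,h_k]=[e_j,e_k]=0,\qquad [h_j,e_k]=\delta_{jk}e_k,\\
h_k^{[p]}=h_k,\qquad e_k^{[p]}=0\qquad\text{if }p>0.
\end{gathered}
\end{equation}
They are linearly independent, as one sees by bracketing a linear
relation with $e_k$ and with $h_k$. Let $R\ne0$ be a commutative
$\cK$-algebra and let $t_1,\dots,t_s\in R$, nilpotent if $p=0$. Put
$A=R\otimes_\cK\mathbf u(L)$ if $p>0$, and $A=R\otimes_\cK U(L)$ if $p=0$.
Give $A$ its standard Hopf structure $(\Delta_0,\varepsilon,S_0)$ over
$R$. Tensor products in this section are over $R$. Set
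\[
z_k=t_ke_k,\qquad g_k=1-z_k,\qquad \bar g_k=S_0(g_k)=1+z_k .
\]
The $g_k$ and $\bar g_k$ are commuting unipotent elements, and all the
sums below are finite.

\subsection{Weight vectors}
A vector $v$ in an $A$-module has \emph{weight} $a\in\Lambda^s$ if
$h_kv=a_kv$ for all $k$. An element $y\in A$ has \emph{degree}
$\lambda\in\Lambda^s$ if $[h_k,y]=\lambda_ky$ for all $k$. In that case
$yv$ has weight $a+\lambda$, and $d_z^{(\ell)}(y)$ has degree
$\lambda+\ell$. The element $z^\ell$ has degree $\ell$.

\begin{lemm}\label{test}
If $X\in A^{\otimes N}$ kills $v_1\otimes\dots\otimes v_N$ for all weight
vectors $v_i$ in all $A$-modules, then $X=0$.
\end{lemm}

\begin{proof}
Let $p>0$. The $h_k$ commute and satisfy $h_k^p=h_k$, so they act on the
regular module $A$ simultaneously diagonalizably, with eigenvalues in
$\mathbb F_p$. Thus $1$ is a sum of weight vectors, and
$X=X(1\otimes\dots\otimes1)=0$.

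Let $p=0$. By PBW, $A^{\otimes N}$ is a free right module over the
polynomial ring generated over $R$ by the copies of $h_1,\dots,h_s$ in
the $N$ factors. Let $v_i$ be the class of $1$ in
$A/\sum_kA(h_k-a_{ik})$. The hypothesis says that the polynomial
coefficients of $X$ vanish at the point $(a_{ik})\in\mathbb Q^{Ns}$. This
point is arbitrary, so $X=0$.
\end{proof}

\subsection{The coproduct and the antipode}

\begin{theorem}\label{general}
The element $\cF=\sum_\ell\frac1{\ell!}(-h)\ri{\ell}\otimes z^\ell$ is a
Drinfel'd twist on $A$. In the twisted Hopf algebra, each $y\in L$ of
degree $\lambda$ satisfies $\varepsilon(y)=0$ and
\begin{align}
\Delta(y)&=y\otimes g^\lambda+\sum_\ell(-1)^{|\ell|}\,h\ri{\ell}\otimes g^{-\ell}d_z^{(\ell)}(y),
\label{Delta}\\
S(y)&=-g^{-\lambda}\sum_\ell d_z^{(\ell)}(y)\,(h+1)\ri{\ell}.\label{S}
\end{align}
It is noncommutative, and it is noncocommutative if some $t_k\ne0$.
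\end{theorem}

\begin{proof}
By Lemma \ref{test}, we may check identities on weight vectors. Let $v$
have weight $a$ and let $v'$ be any vector. By \eqref{newton},
\begin{equation}\label{action}
\cF(v\otimes v')=v\otimes g^av'.
\end{equation}
Likewise $\sum_\ell\frac1{\ell!}h\ri{\ell}\otimes z^\ell$ sends
$v\otimes v'$ to $v\otimes g^{-a}v'$, so it is the inverse of $\cF$.

\smallskip
(I) \emph{The coproduct.} Let $\Delta$ be the algebra homomorphism
$\cF\Delta_0(\cdot)\cF^{-1}$. As $yv$ has weight $a+\lambda$,
\[
\Delta(y)(v\otimes v')=\cF\bigl(yv\otimes g^{-a}v'+v\otimes yg^{-a}v'\bigr)
=yv\otimes g^\lambda v'+v\otimes g^ayg^{-a}v'.
\]
Lemma \ref{binom} with $c=-z$ gives
$g^ayg^{-a}=\sum_\ell(-1)^{|\ell|}a\ri{\ell}g^{-\ell}d_z^{(\ell)}(y)$.
Since $a\ri{\ell}v=h\ri{\ell}v$, this proves \eqref{Delta}. In particular
$\Delta(e_k)=e_k\otimes g_k+1\otimes e_k$. Hence
$\Delta(g_k)=g_k\otimes g_k$, and so
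\begin{equation}\label{grouplike}
\Delta(g^a)=g^a\otimes g^a\qquad(a\in\Lambda^s).
\end{equation}

\smallskip
(II) \emph{The twist axioms.} The counit conditions hold because
$\varepsilon$ kills $(-h)\ri{\ell}$ and $z^\ell$ for $\ell\ne0$. Apply
\eqref{cocycle} to $v\otimes v'\otimes v''$, where $v,v'$ have weights
$a,b$. Under $\Delta_0$ the vector $v\otimes v'$ has weight $a+b$, so by
\eqref{action} the left side gives $v\otimes g^av'\otimes g^{a+b}v''$. By
\eqref{action} and \eqref{grouplike}, the right side gives
\[
v\otimes\cF\Delta_0(g^a)(v'\otimes v'')
=v\otimes(g^a\otimes g^a)\cF(v'\otimes v'')
=v\otimes g^av'\otimes g^{a+b}v''.
\]
Thus $\cF$ is a twist, and Lemma \ref{twist} applies with
$u=\sum_\ell\frac1{\ell!}(-h)\ri{\ell}z^\ell$.

\smallskip
(III) \emph{The antipode.} The vector $z^\ell v$ has weight $a+\ell$, and
reversing the order of the factors shows that
$(-a-\ell)\ri{\ell}=(-1)^{|\ell|}(a+1)\ri{\ell}$. So by \eqref{newton},
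\begin{equation}\label{u}
uv=\sum_\ell\frac{(a+1)\ri{\ell}}{\ell!}(-z)^\ell v=\bar g^{\,-a-1}v .
\end{equation}
Now use Lemma \ref{binom} with $c=z$, and then apply \eqref{u} to the
vectors $d_z^{(\ell)}(y)v$, of weight $a+\lambda+\ell$:
\[
yuv=\sum_\ell(a+1)\ri{\ell}\,\bar g^{\,-a-1-\ell}d_z^{(\ell)}(y)\,v
=\bar g^{\,\lambda}u\sum_\ell d_z^{(\ell)}(y)\,(h+1)\ri{\ell}\,v .
\]
Therefore
$S(y)=-u^{-1}yu=-u^{-1}\bar g^{\,\lambda}u\sum_\ell d_z^{(\ell)}(y)(h+1)\ri{\ell}$.
By \eqref{grouplike}, $u^{-1}\bar g^{\,\lambda}u=S(g^\lambda)=g^{-\lambda}$.
This proves \eqref{S}.

\smallskip
Finally, $[h_k,e_k]\ne0$, and \eqref{Delta} gives
\begin{equation}\label{h}
\Delta(h_k)=h_k\otimes g_k^{-1}+1\otimes h_k .
\end{equation}
In a PBW basis, the coefficient of $h_k\otimes e_k$ here is $t_k$, while
that of $e_k\otimes h_k$ is $0$. So $\Delta$ is not cocommutative if
$t_k\ne0$.
\end{proof}

\section{Quantization of the algebras of Witt type}

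It remains to choose the pairs $(h_k,e_k)$. We write $d^{(\ell)}$ for
$d_e^{(\ell)}$, so that
$d_z^{(\ell)}=t_1^{\ell_1}\cdots t_s^{\ell_s}d^{(\ell)}$.

\subsection{The generalized-Witt algebra in characteristic $0$}
Take $\gamma\in\mathbb Z^n$ and $\partial_0,\partial_0'\in T$ with
$\kappa:=\partial_0(\gamma)\ne0$ and $\partial_0'\ne0$. Put
$h=\kappa^{-1}\partial_0$ and $e=\kappa x^\gamma\partial_0'$. Then
$[h,e]=e$, and $r=h\otimes e-e\otimes h$ is the $r$-matrix of \cite{SS}.

\begin{theorem}[{\cite[Theorem 2.7]{HW}}]\label{zero}
The algebra $U(\bW)[[t]]$ is a noncommutative and noncocommutative
topological Hopf algebra over $\mathbb F[[t]]$, quantizing $(\bW,r)$,
with $\varepsilon(x^\alpha\partial)=0$ and
\begin{align*}
\Delta(x^\alpha\partial)&=x^\alpha\partial\otimes(1-et)^{\partial_0(\alpha)/\kappa}
+\sum_{\ell\ge0}(-1)^\ell h\ri{\ell}\otimes(1-et)^{-\ell}X_\ell\,t^\ell,\\
S(x^\alpha\partial)&=-(1-et)^{-\partial_0(\alpha)/\kappa}\sum_{\ell\ge0}X_\ell\,(h+1)\ri{\ell}t^\ell .
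\end{align*}
Here $X_\ell=x^{\alpha+\ell\gamma}(A_\ell\partial-B_\ell\partial_0')$, where
$A_\ell=\frac{\kappa^\ell}{\ell!}\prod_{j=0}^{\ell-1}\partial_0'(\alpha+j\gamma)$,
$B_0=0$, and $B_\ell=\kappa\,\partial(\gamma)A_{\ell-1}$ for $\ell\ge1$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{general} with $s=1$, $R=\mathbb F[t]/(t^N)$ and $t_1=t$,
and take the inverse limit over $N$. Since
$\cF\equiv1-t\,h\otimes e\pmod{t^2}$, we have
$\Delta(y)-\Delta^{\mathrm{op}}(y)\equiv t[\Delta_0(y),r]\pmod{t^2}$. The
element $x^\alpha\partial$ has degree $\partial_0(\alpha)/\kappa$. With
$\sigma_\ell=\partial_0'(\alpha+\ell\gamma)$, we have
$\kappa\sigma_\ell A_\ell=(\ell+1)A_{\ell+1}$ and
$\sigma_{\ell-1}B_\ell=\ell\,\partial(\gamma)A_\ell$. So \eqref{bracket} gives
\[
[e,X_\ell]=\kappa x^{\alpha+(\ell+1)\gamma}
\bigl(\sigma_\ell A_\ell\partial-(\partial(\gamma)A_\ell+\sigma_{\ell-1}B_\ell)\partial_0'\bigr)
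=(\ell+1)X_{\ell+1}.
\]
Hence $d^{(\ell)}(x^\alpha\partial)=X_\ell$.
\end{proof}

\subsection{Integral forms}
The integral forms come from the pairs used in the modular case, namely
$h_k=x_kD_k$ and $e_k=x_k^2D_k$ for $1\le k\le n$. Their brackets and
divided powers are recorded in \eqref{he} and \eqref{d} below. Those
formulas are direct computations, valid over $\mathbb Z$.

\begin{coro}[{\cite[Theorem 2.14]{HW}}]
For $\eta\in\{0,1\}^n$, formulas \eqref{Delta} and \eqref{S}, with
$t_k=\eta_kt$, $y=x^\alpha D_i$ and $\lambda=\alpha-\epsilon_i$, define a
topological Hopf algebra structure on $U(\bW_{\mathbb Z}^+)[[t]]$.
\end{coro}

\begin{proof}
Over $\mathbb Q$ this follows from Theorem \ref{general} by the limit just
used. By PBW, $U(\bW^+_{\mathbb Z})$ and its tensor powers embed in their
extensions to $\mathbb Q$. The coefficient in \eqref{d} is an integer,
being a product of binomial coefficients up to sign, and the exponents of
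the $g_k$ are integers. So $\Delta$ and $S$ preserve the integral form.
\end{proof}

\subsection{The Jacobson-Witt algebra in the modular case}
For $h_k=x_kD_k$ and $e_k=x_k^2D_k$ we have
\begin{equation}\label{he}
[h_k,x^\alpha D_i]=(\alpha_k-\delta_{ik})x^\alpha D_i,\qquad
[e_k,x^\alpha D_i]=(\alpha_k-2\delta_{ik})x^{\alpha+\epsilon_k}D_i .
\end{equation}
This gives the brackets in \eqref{pairs}. It also shows that
$x^\alpha D_i$ has degree $\alpha-\epsilon_i$ and, by iteration, that
\begin{equation}\label{d}
d^{(\ell)}(x^\alpha D_i)=\frac{(\alpha-2\epsilon_i)\ri{\ell}}{\ell!}\,x^{\alpha+\ell}D_i .
\end{equation}

Now let $\operatorname{char}\cK=p>2$, so that
$e_k=2x^{(2\epsilon_k)}D_k\ne0$ in $\Wn$. For $q\in\cK$, put
\[
R=\cK[t]/(t^p-qt),\qquad \mathbf u_{t,q}(\Wn)=R\otimes_\cK\mathbf u(\Wn).
\]

\begin{theorem}[{\cite[Theorems 3.5, 3.7 and 3.11]{HW}}]\label{main}
Let $0\ne\eta\in\{0,1\}^n$ and $g_k=1-\eta_ke_kt$. The algebra
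$\mathbf u_{t,q}(\Wn)$, of dimension $p^{1+np^n}$ over $\cK$, is a
noncommutative and noncocommutative Hopf algebra over $R$ with
$\varepsilon(x^{(\alpha)}D_i)=0$ and
\begin{align*}
\Delta(x^{(\alpha)}D_i)&=x^{(\alpha)}D_i\otimes g^{\alpha-\epsilon_i}
+\sum_{0\le\ell\le(p-1)\eta}(-1)^{|\ell|}h\ri{\ell}\otimes
g^{-\ell}d^{(\ell)}(x^{(\alpha)}D_i)\,t^{|\ell|},\\
S(x^{(\alpha)}D_i)&=-g^{\epsilon_i-\alpha}\sum_{0\le\ell\le(p-1)\eta}
d^{(\ell)}(x^{(\alpha)}D_i)\,(h+1)\ri{\ell}\,t^{|\ell|}
\end{align*}
for $0\le\alpha\le\tau$, where
$d^{(\ell)}(x^{(\alpha)}D_i)=\binom{\alpha+\ell}{\ell}(\alpha-2\epsilon_i)\ri{\ell}x^{(\alpha+\ell)}D_i$.
This structure is a Drinfel'd twist of the standard one and reduces to
$\mathbf u(\Wn)$ modulo $t$. The $2^n-1$ coproducts so obtained are
distinct.
\end{theorem}

\begin{proof}
The derivations $h_k$ and $e_k$ kill $x_j$ for $j\ne k$, while
$h_k^p(x_k)=x_k$ and $e_k^p(x_k)=p!\,x_k^{p+1}=0$. Hence $h_k^{[p]}=h_k$ and
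$e_k^{[p]}=0$, and \eqref{pairs} holds. Apply Theorem \ref{general} with
$s=n$ and $t_k=\eta_kt$. The operator $d_z^{(\ell)}$ equals
$t^{|\ell|}d^{(\ell)}$ for $\ell\le(p-1)\eta$ and is zero for the other
$\ell\le\tau$. This gives the formulas for $\Delta$ and $S$, and
\eqref{d} gives the one for $d^{(\ell)}$. The dimension is
$p\cdot p^{np^n}$, and $\cF\equiv1\pmod t$. By \eqref{h}, $h_k$ is
primitive exactly when $\eta_k=0$, so the coproduct determines $\eta$.
\end{proof}

\begin{remark}
(i) The proof works for any $R$ and any $t_1,\dots,t_n\in R$. Taking
$R=\cK$ and $t\in\cK^*$ gives the noncocommutative Hopf algebras of
dimension $p^{np^n}$ in \cite[Remark 3.12]{HW}.

(ii) The conditions $\eta\ne0$ and $p>2$ are implicit in
\cite[Theorem 3.7]{HW}. If either fails, then all $\eta_ke_k$ vanish and
the formulas give the standard cocommutative structure. The base ring is
printed there as $\cK[[t]]/(t^p-qt)$, which is just $\cK$ when $q\ne0$.
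The stated dimension requires the polynomial quotient used above.

(iii) As in the statement of that theorem, the Hopf structure is over
$R$, so $t$ is a scalar. The surrounding text of \cite{HW} also treats $t$
as a primitive element, but the formulas do not allow this. Indeed,
suppose that tensor products are taken over $\cK$, that $t$ is primitive,
and that $\eta_k=1$. Coassociativity on
$\Delta(e_k)=e_k\otimes g_k+1\otimes e_k$ forces
$\Delta(g_k)=g_k\otimes g_k$. But the components of the two sides in
$Re_k\otimes R$ are $-te_k\otimes1-e_k\otimes t$ and $-te_k\otimes1$.
\end{remark}

\end{document}
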